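\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lin}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

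\title[Schatten Classes on the Dirichlet Space]{Schatten Class Toeplitz and
Ces\`aro-Type Operators on the Dirichlet Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020:} Primary: 47B10, 47B35;
Secondary: 31C25, 35P15.}

\begin{abstract}
For every $p\in\,]0,\infty[$, we determine which positive Toeplitz operators
on the Dirichlet space of the unit disc belong to the Schatten class of order
$p$. Criteria for Ces\`aro-type operators and Hankel forms follow. The same
method characterizes the non-negative potentials for which the number of bound
states of a planar Schr\"odinger operator has semiclassical growth.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is Schatten class membership for Toeplitz and
Ces\`aro-type operators on the Dirichlet space. We begin with the operators and
with what is known about them.

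Let $\D$ be the unit disc, $\T$ its boundary, and $\dd A$ normalized area
measure. For $\lambda\geq0$, the space $\Dc_\lambda$ consists of the
holomorphic functions on $\D$ with
\[
\norm f_\lambda^2:=\abs{f(0)}^2+\int_\D\abs{f'(z)}^2(1-\abs z^2)^\lambda\,\dd A(z)<\infty .
\]
Up to equivalent norms, $\Dc_2$ is the Bergman space and $\Dc_1$ is the Hardy
space. The Dirichlet space is $\Dc:=\Dc_0$. A finite positive measure $\mu$ on
$\D$ defines a Toeplitz operator $T_\mu$, and a holomorphic function $g$
defines a Ces\`aro-type operator $\Cc_g$ (cf.~\cite{AS}), by
\[
\langle T_\mu f_1\vert f_2\rangle_\lambda=\int_\D f_1\overline{f_2}\,\dd\mu,
\qquad \Cc_gf(z)=\int_0^zf(u)g'(u)\,\dd u .
\]
For a half-open dyadic arc $I\subseteq\T$ of normalized length $\abs I$, put
\[
S_I:=\{r\zeta\colon \zeta\in I,\ 1-\abs I\leq r<1\},\qquad
W_I:=\{z\in S_I\colon \abs z<1-\abs I/2\}.
\]
Luecking~\cite{Lue} proved in 1987 that, if $\lambda>0$ and $p(1-\lambda)<1$,
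then $T_\mu$ belongs to the Schatten class $\Lin^p(\Dc_\lambda)$ if and only if
\begin{equation}\label{eq:Lue}
\sum_I\big(\abs I^{-\lambda}\mu(W_I)\big)^p<\infty .
\end{equation}
Pau and Pel\'aez~\cite{PP} went beyond this range of $p$ by means of a
different condition, and described the symbols with
$\Cc_g\in\Lin^p(\Dc_\lambda)$ when $\lambda>0$ and $p(1-\lambda)<4$. Both
results exclude the Dirichlet space. There, boundedness has long been
understood~\cite{Ste,ARS}, but the necessary conditions and the sufficient
conditions for $\Lin^p$ obtained in~\cite{PP} do not match in general. To our
knowledge, the problem has remained open except at the exponents for which a
trace formula is available.

We solve it for all $p$. There are three regimes. For $p\geq1$,
\[
\norm{T_\mu}_{\Lin^p(\Dc)}^p\approx\sum_I\mu(S_I)^p\Big(\log\frac2{\abs I}\Big)^{p-1}.
\]
For $p<1$, no weight depending only on $\abs I$ gives such an estimate. If
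$p>1/2$, the logarithm has to be replaced by the number of generations one must
climb from $S_I$ for the mass to double. For $p\leq1/2$, smaller variations of
the mass must be recorded as well. All three answers are expressed by the
chains of boxes along which the mass stays in a given dyadic interval. We call
these chains \emph{plateaus}.

Plateaus also answer a question in spectral theory. For a potential $V\geq0$ on
$\R^d$, $d\geq3$, the number of negative eigenvalues of $-\Delta-\alpha V$ is
$O(\alpha^{d/2})$ exactly when $V\in L^{d/2}$. This fails for $d=2$~\cite{BL},
and the description of the planar potentials with growth $O(\alpha)$ was left
open in~\cite{LS1,LS2}. We give such a description.

Our starting point is the method, originating in~\cite{Lue}, by which Calzi and
Peloso~\cite[Theorems 4.8 and 5.6]{CP} treat Bergman spaces on homogeneous
Siegel domains. They write $T_\mu$ as a matrix with respect to atoms placed on
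a lattice. For the lower bound with $p<1$, they discard part of $\mu$ and thin
out the lattice until the diagonal dominates. Ces\`aro-type operators are then
treated as square roots of Toeplitz operators. On $\Dc$, the atoms attached to
a long chain of boxes of almost equal mass cannot be decoupled in this way. We
therefore add them up along each plateau, so that the plateaus serve as a
lattice adapted to $\mu$. We then thin out this lattice until the matrix is
\emph{triangular}, and estimate its determinant.

Some other ingredients have precedents. The tree model of $\Dc$ comes
from~\cite{ARS}. On a half-line, our criterion for $p>1/2$ corresponds to the
dyadic block criterion for Hardy operators (cf.~\cite{EEH}). Singular values of
Hardy operators on trees were estimated in~\cite{NS,EHL}. Bounding singular
values by imposing finitely many conditions on each piece of a partition is the
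method of~\cite{BS}.

\medskip

The material is arranged as follows. Section~\ref{sec:2} develops the
combinatorics of plateaus on an abstract tree, and Section~\ref{sec:3} relates
$\Dc_\lambda$ to the dyadic tree. Section~\ref{sec:4} contains the main result
(Theorem~\ref{teo:main}) and removes the restriction on $p$ for $\lambda>0$
(Proposition~\ref{prop:weighted}). Section~\ref{sec:5} deals with Ces\`aro-type
operators (Theorem~\ref{teo:Ces}) and Hankel forms (Corollary~\ref{cor:Han}),
and Section~\ref{sec:6} with Schr\"odinger operators (Theorem~\ref{teo:Sch}).
The facts about Schatten classes that we use are gathered in
Section~\ref{sec:7}. Constants implicit in $\lesssim$ and $\approx$ do not
depend on the measure, symbol or potential.

\section{Trees and Plateaus}\label{sec:2}

In this section $(X,\mu)$ is a finite measure space with a countable family of
non-empty measurable subsets, called \emph{boxes}. We assume that:
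\begin{itemize}
\item any two boxes are nested or disjoint;
\item every box is contained in only finitely many boxes;
\item every infinite strictly decreasing sequence of boxes has $\mu$-null
intersection.
\end{itemize}
Each box $Q$ carries a weight $w(Q)>0$.

An interval $\Lambda=\,]k2^j,(k+1)2^j]$, with $j,k\in\mathbb Z$ and $k\geq1$,
is called \emph{admissible}, and \emph{principal} if $k=1$. Admissible
intervals are nested or disjoint, and each lies in a unique principal one. They
satisfy $\abs\Lambda\leq\inf\Lambda$, so a box with measure in $\Lambda$ cannot
contain two disjoint boxes with measure in $\Lambda$. Hence the boxes with
measure in $\Lambda$ which lie in a given maximal such box form a chain. This
chain is finite by our assumptions.

\begin{deff}
A \emph{plateau} $P$ is a pair consisting of an admissible interval $\Lambda_P$
and one of these chains, $\Gamma_P$. Its largest and smallest boxes are its
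\emph{top} $P^+$ and its \emph{bottom} $P^-$. Its \emph{width}, \emph{length}
and \emph{area} are
\[
\delta_P:=\abs{\Lambda_P},\qquad L_P:=\sum_{Q\in\Gamma_P}w(Q),\qquad a_P:=\delta_PL_P .
\]
We call $P$ \emph{principal} if $\Lambda_P$ is, and write $\sum_\pr$ for sums
over principal plateaus. We let $n(t)$ (resp.\ $n_\pr(t)$) be the number of
plateaus (resp.\ principal plateaus) of area $>t$.
\end{deff}

Note that $\mu(P^-)>\delta_P>\mu(P^+\setminus P^-)$, and that distinct plateaus
with the same interval have disjoint tops.

\begin{lem}\label{lem:nest}
If $\Lambda_R\subseteq\Lambda_P$ and $R^+\cap P^+\neq\emptyset$, then
$\Gamma_R\subseteq\Gamma_P$. If moreover $R\neq P$, then $a_R\leq a_P/2$.
\end{lem}

\begin{proof}
The box $R^+$ lies in a maximal box with measure in $\Lambda_P$. That box meets
$P^+$, so it equals $P^+$. Thus $\Gamma_R\subseteq\Gamma_P$. If $R\neq P$, then
$\Lambda_R\neq\Lambda_P$, so $\delta_R\leq\delta_P/2$.
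\end{proof}

In this situation we say that $R$ \emph{refines} $P$. Distinct refinements of
$P$ have distinct intervals, since their tops are nested.

\begin{lem}\label{lem:pr}
For every $t>0$, we have $n(t)\lesssim\sum_{\pr,\,a_P>t}(a_P/t)^{1/2}$.
Consequently, $\sum_Pa_P^p\approx\sum_\pr a_P^p$ for $p>1/2$.
\end{lem}

\begin{proof}
Every plateau refines a principal plateau $P$. There are at most $2^k$
refinements of $P$ of width $2^{-k}\delta_P$, and their areas add up to
$2^{-k}a_P$. So at most $\min(2^k,2^{-k}a_P/t)$ of them have area $>t$, and
none does if $a_P\leq t$. Sum over $k\geq0$. For the second assertion,
integrate against $t^{p-1}\,\dd t$.
\end{proof}

\begin{lem}\label{lem:explicit}
Assume that $w\equiv1$. For a box $Q$ with $\mu(Q)>0$, let $\gamma(Q)$ be the
number of boxes containing $Q$, and $h(Q)$ the number of those whose measure is
$<2\mu(Q)$. Then, summing over such boxes,
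\begin{align*}
\sum\nolimits_\pr a_P^p&\approx\sum_Q\mu(Q)^ph(Q)^{p-1}\qquad(p>0),\\
\sum\nolimits_\pr a_P^p&\approx\sum_Q\mu(Q)^p\gamma(Q)^{p-1}\qquad(p\geq1).
\end{align*}
\end{lem}

\begin{proof}
All plateaus in this proof are principal; their chains partition the boxes of
positive measure. Let $P_k$ be the plateau of width $2^k\delta_P$ whose top
contains $P^+$, and set $L_{P_k}=a_{P_k}=0$ if there is none. Comparing the
measures of the tops, we see that a given plateau equals $P_k$ for at most
$2^{k+1}$ plateaus $P$.

If $Q$ is the $i$-th largest box of $\Gamma_P$, then $\mu(Q)\approx\delta_P$
and $i\leq h(Q)\leq L_P+L_{P_1}$. Therefore
$\sigma_P:=\sum_{Q\in\Gamma_P}\mu(Q)^ph(Q)^{p-1}\lesssim a_P^p+a_{P_1}^p$,
which gives $\sum\sigma_P\lesssim\sum a_P^p$. Conversely, fix $K$ with
$4K^{-p}\leq1/2$. If $L_{P_1}\leq KL_P$, then $a_P^p\lesssim\sigma_P$.
Otherwise $a_P\leq a_{P_1}/K$. The finite sum
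$\Sigma_\varepsilon:=\sum_{\delta_P\geq\varepsilon}a_P^p$ thus satisfies
$\Sigma_\varepsilon\leq C\sum\sigma_P+\Sigma_\varepsilon/2$. Letting
$\varepsilon\to0$ proves the first equivalence.

Since $h\leq\gamma$, it remains to bound the last sum from above when $p>1$.
For $Q\in\Gamma_P$,
\[
\delta_P\gamma(Q)\leq\delta_P\sum_{k\geq0}L_{P_k}=\sum_{k\geq0}2^{-k}a_{P_k}=:b_P .
\]
Hence $\Gamma_P$ contributes at most $2^pa_Pb_P^{p-1}\leq2^pb_P^p$. By
Minkowski's inequality,
$\norm b_{\ell^p}\leq\sum_k2^{-k}2^{(k+1)/p}\norm a_{\ell^p}\lesssim\norm a_{\ell^p}$.
\end{proof}

The next two results prepare the lower bounds.

\begin{deff}
For a plateau $P$, consider the admissible interval
\[
\Lambda_P^*:=\,]\inf\Lambda_P-\delta_P/2,\ \inf\Lambda_P].
\]
We call $P$ \emph{dominated} if there is a plateau $P^*$ with interval
$\Lambda_P^*$, whose top meets $P^+$, such that $a_{P^*}\geq2a_P$. We let
$m(t)$ be the number of undominated plateaus with area in $]t,2t]$.
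\end{deff}

\begin{lem}\label{lem:dom}
If the areas are bounded, then $n(t)\leq\sum_{k\geq0}(k+1)\,m(2^kt)$ for every
$t>0$.
\end{lem}

\begin{proof}
Choose one $P^*$ for each dominated $P$. The top of $P^*$ has smaller measure
than $P^+$, so it lies in $P^+$. Since $\Lambda_P^*$ determines $\Lambda_P$,
the map $P\mapsto P^*$ is injective. Iterate it, starting from a plateau of
area $>t$. After some number $j\geq0$ of steps we reach an undominated plateau,
of area $>2^jt$. Hence $n(t)\leq\sum_{j\geq0}\sum_{k\geq j}m(2^kt)$.
\end{proof}

\begin{prop}\label{prop:sel}
Assign to each box $Q$ a set $\Nc(Q)$ of at most $D$ boxes. Let $\Fc$ be a
finite set of undominated plateaus with areas in $]t,2t]$. Then there are
$\Gc\subseteq\Fc$, with $\#\Gc\geq\#\Fc/(12(2D+1))$, and pairwise disjoint
measurable sets $E_P\subseteq P^-$, $P\in\Gc$, with the following properties.
Say that $P$ \emph{claims} a box $Q$ if $Q\subseteq P^+$ and
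$Q\cap E_P\neq\emptyset$. Then:
\begin{enumerate}
\item $\mu(E_P)L_P\geq t/2$ for every $P\in\Gc$;
\item every box is claimed by at most one element of $\Gc$;
\item if $P,R\in\Gc$ are distinct, then $R$ claims no box of $\Nc(P^+)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textsc{Step I.} If two distinct elements of $\Fc$ have intersecting tops, then
their intervals are disjoint by Lemma~\ref{lem:nest}. So the tops are distinct,
and the smaller top has the lower interval. Inclusion of tops thus makes $\Fc$
a forest.

Call $P$ \emph{plain} if $P$, its children and its grandchildren have at most
one child each. Let $l$ be the number of leaves. At most $l$ vertices have
several children, and each of them prevents at most three vertices from being
plain. Leaves are plain, so there are at least
$\max(l,\#\Fc-3l)\geq\#\Fc/4$ plain vertices. Choose a set $\Gc_0$ of at least
$\#\Fc/12$ plain vertices whose depths are congruent modulo $3$.

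\textsc{Step II.} Take $P\in\Gc_0$. If $P$ has no great-grandchild, put
$E_P:=P^-$; then (1) holds. Otherwise, let $P_1,P_2,P_3$ be its unique child,
grandchild and great-grandchild, and put $E_P:=P^-\setminus P_3^+$. To prove
(1), it suffices to show that $\mu(E_P)\geq\delta_P/2$.

If not, then $\mu(P_3^+)>\inf\Lambda_P-\delta_P/2$. The disjoint intervals
$\Lambda_{P_1}$ and $\Lambda_{P_2}$ lie between $\Lambda_{P_3}$ and
$\Lambda_P$, so they are proper subintervals of $\Lambda_P^*$. Let $P^*$ be the
plateau with interval $\Lambda_P^*$ whose chain contains $P_1^+$. By
Lemma~\ref{lem:nest}, its chain contains the disjoint chains $\Gamma_{P_1}$ and
$\Gamma_{P_2}$. Hence
\[
a_{P^*}\geq2(a_{P_1}+a_{P_2})>4t\geq2a_P ,
\]
so that $P$ is dominated, a contradiction.

\textsc{Step III.} If $P,R\in\Gc_0$ and $R^+\subsetneq P^+$, then
$R^+\subseteq P_3^+$, so $R^+\cap E_P=\emptyset$. This gives (2) and the
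disjointness of the sets $E_P$. Draw an arrow from $P$ to $R\neq P$ whenever
$R$ claims a box of $\Nc(P^+)$. By (2), at most $D$ arrows leave each vertex.
Every non-empty subgraph therefore has a vertex with at most $2D$ neighbours,
and by induction the graph can be properly coloured with $2D+1$ colours. Take
for $\Gc$ a largest colour class.
\end{proof}

We end this section with the upper bound. Let $\Pc$ be a space of bounded
measurable functions on $X$, of finite dimension $d$. For each box $Q$, let
$\norm{\cdot}_Q$ be a Hilbert norm on $\Pc$ such that
$\sup_Q\abs c^2\leq w(Q)\norm c_Q^2$. Let $\Kc$ be the Hilbert sum of the
spaces $(\Pc,\norm{\cdot}_Q)$. For finitely supported $c=(c_Q)\in\Kc$, define
\[
\Sigma c:=\sum_Qc_Q\chi_Q\in L^2(\mu).
\]
The counting function $N$ is defined in Section~\ref{sec:7}.

\begin{prop}\label{prop:up}
Take $q\geq2$ and assume that $\sum_P\min(1,a_P)^q<\infty$. Then $\Sigma$
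extends to a compact operator on $\Kc$, and
\[
N(4t,\Sigma)\leq C_{q,d}\sum_P\min(1,a_P/t)^q\qquad(t>0).
\]
\end{prop}

\begin{proof}
The right-hand side is finite and tends to $0$ as $t\to\infty$. By
Proposition~\ref{prop:N}, it suffices to prove the inequality with $c$
restricted to an arbitrary finite set of coordinates. Null boxes may be
ignored. Write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ involves the boxes of
the principal plateaus of area $\leq t$, and $\Sigma''$ the remaining boxes.
Let $\Sigma_P$ be the part of $\Sigma$ involving $\Gamma_P$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\abs{\Sigma_Pc}^2\leq L_P\chi_{P^+}\sum_{Q\in\Gamma_P}\norm{c_Q}_Q^2 .
\end{equation}
In particular, $\norm{\chi_E\Sigma_P}_{\Lin^2}^2\leq L_P\mu(E)$ for every
measurable set $E$.

\textsc{Step I.} Write $\Sigma'=\sum_jY_j$, where $Y_j$ collects the plateaus
of width $2^j$. Let $\alpha_j$ be the $\ell^q$ norm of their areas. Take
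$i\leq j$. The top of a plateau $R$ occurring in $Y_i$ meets the top of at most
one plateau $P$ occurring in $Y_j$, and is then contained in it. So $Y_j^*Y_i$
is the orthogonal direct sum, over $P$, of the rows
$(\Sigma_P^*\Sigma_R)_{R^+\subseteq P^+}$.

Within such a row, put $\theta_R:=\mu(R^+)/\mu(P^+)$. Then
$\sum_R\theta_R\leq1$ and $\theta_R\leq2^{i-j+1}$. The squared Hilbert--Schmidt
norm of the row is at most
\[
\sum_RL_P\mu(R^+)\,L_R\mu(R^+)\leq4a_P\sum_R\theta_Ra_R
\leq4a_P\Big(2^{i-j+1}\sum_Ra_R^q\Big)^{1/q}.
\]
Since $q\geq2$, this also bounds its squared $\Lin^q$ norm. Raise to the power
$q/2$ and sum over $P$, using the Cauchy--Schwarz inequality. We obtain
\[
\norm{Y_j^*Y_i}_{\Lin^q}\lesssim2^{-\abs{i-j}/(2q)}(\alpha_i\alpha_j)^{1/2},
\]
and the same holds for $i>j$ by taking adjoints. Summing the block matrix
$\Sigma'^*\Sigma'=(Y_j^*Y_i)$ diagonal by diagonal gives
$\norm{\Sigma'^*\Sigma'}_{\Lin^q}^q\lesssim\sum_j\alpha_j^q$. Therefore
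\[
N(t,\Sigma')\lesssim\sum_{a_P\leq t}(a_P/t)^q .
\]

\textsc{Step II.} In this step, only the boxes occurring in $\Sigma''$ are
considered. The plateaus whose chains contain such a box form a sequence of
successive refinements, each of half the width of the previous one. The first
has area $>t$, and the areas tend to $0$. Take the first term of area $\leq t$,
and let $\Sc$ be the set of plateaus so obtained. Their chains partition the
boxes under consideration. A plateau has at most two refinements of half its
width, so $\#\Sc\leq2n(t)$. Impose the conditions
\[
\sum_{Q\supsetneq P^+}c_Q=0,\qquad\sum_{Q\in\Gamma_P}c_Q=0\qquad(P\in\Sc),
\]
which define a subspace of codimension at most $4d\,n(t)$.

Suppose that $\Sigma''c(x)\neq0$, and let $P\in\Sc$ have the smallest top
containing $x$. If $x\in Q\subseteq P^+$ and $Q\in\Gamma_R$ with $R\in\Sc$,
then $Q\subseteq P^+\subseteq R^+$. Hence $P^+\in\Gamma_R$, and $R=P$. The
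first condition now gives $\Sigma''c(x)=\Sigma_Pc(x)$. By the second,
$\Sigma_Pc$ vanishes outside $P^+\setminus P^-$, a set of measure $<\delta_P$.
Thus~\eqref{eq:CS} yields
\[
\norm{\Sigma''c}^2\leq\sum_{P\in\Sc}\norm{\Sigma_Pc}^2
\leq\sum_{P\in\Sc}a_P\sum_{Q\in\Gamma_P}\norm{c_Q}_Q^2\leq t\norm c^2 .
\]
So $N(t,\Sigma'')\leq4d\,n(t)$, and Proposition~\ref{prop:N} completes the
proof.
\end{proof}

\section{Function Spaces}\label{sec:3}

Until the end of Section~\ref{sec:5}, we take $X=\D$, with boxes $S_I$ and
weights $w(S_I)=\abs I^{-\lambda}$. The assumptions of Section~\ref{sec:2} hold
for every finite positive measure. The sets $W_I$ partition $\D$, and a point
of $W_I$ lies in $S_J$ exactly when $J\supseteq I$. Let $\hat I$ be the dyadic
parent of $I$, and put $z_I:=(1-\abs I)\zeta_I\in W_I$, where $\zeta_I$ is the
midpoint of $I$. In particular, $z_\T=0$.

Let $\varphi_I$ be an automorphism of $\D$ with $\varphi_I(0)=z_I$. The sets
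$W_I\cup\{z_{\hat I}\}$ have bounded hyperbolic diameter, so we may fix
$\rho<1$ such that they lie in $\varphi_I(\rho^2\D)$. The discs
$B_I:=\varphi_I(\rho\D)$ have bounded overlap, and $1-\abs z\approx\abs I$ on
$B_I$. Write $f(\varphi_I(u))=\sum_{k\geq0}f_{I,k}(u/\rho)^k$. Since
$\sum_kk\abs{f_{I,k}}^2=\int_{B_I}\abs{f'}^2\,\dd A$, we have
\begin{equation}\label{eq:Taylor}
\sum_I\sum_{k\geq1}\abs I^\lambda\abs{f_{I,k}}^2\lesssim\norm f_\lambda^2 .
\end{equation}
Put $c_\T(f):=f(0)$, and $c_I(f):=f(z_I)-f(z_{\hat I})$ for $I\neq\T$. In the
latter case $\abs{c_I(f)}\leq\sum_{k\geq1}\rho^k\abs{f_{I,k}}$, so that
\begin{equation}\label{eq:restr}
\sum_I\abs I^\lambda\abs{c_I(f)}^2\lesssim\norm f_\lambda^2 .
\end{equation}

Our atoms are the functions
\[
e_I(z):=\abs I^{-\lambda/2}\Big(\frac{1-\abs{z_I}^2}{1-\overline{z_I}z}\Big)^{1+\lambda}.
\]

\begin{lem}\label{lem:atoms}
The map $(x_I)\mapsto\sum_Ix_Ie_I$ is bounded from $\ell^2$ into $\Dc_\lambda$,
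and $\abs{e_I}^2\gtrsim\abs I^{-\lambda}$ on $S_I$. If $\lambda=0$ and $P$ is a
plateau, then $F_P:=\sum_{S_I\in\Gamma_P}e_I$ satisfies
\[
\norm{F_P}_0^2\lesssim L_P,\qquad\abs{F_P}\gtrsim L_P\quad\text{on }P^- .
\]
\end{lem}

\begin{proof}
We have $\sum_I\abs{e_I(0)}^2\lesssim\sum_I\abs I^2<\infty$. The derivative
$e_I'$ is $O(\abs I^{1+\lambda/2})$ times the reproducing kernel at $z_I$ of
the Bergman space with weight $(1-\abs z^2)^\lambda$. By duality, the first
assertion therefore reduces to the sub-mean value estimate
\[
\sum_I\abs I^{2+\lambda}\abs{v(z_I)}^2\lesssim\int_\D\abs v^2(1-\abs z^2)^\lambda\,\dd A
\]
for holomorphic $v$. On $S_I$ we have
$\abs I\leq\operatorname{Re}(1-\overline{z_I}z)\leq\abs{1-\overline{z_I}z}\lesssim\abs I$.
This gives the lower bound for $\abs{e_I}$, and also
$\operatorname{Re}e_I\gtrsim1$ on $S_I$ when $\lambda=0$. The assertions on
$F_P$ follow.
\end{proof}

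\section{Toeplitz Operators}\label{sec:4}

This section is devoted to the main theorem, followed by its simpler weighted
counterpart. For $\lambda=0$, the length of a plateau is the number of its
boxes. If $\mu(S_I)>0$, we put
\[
h_\mu(I):=\#\{J\supseteq I\colon\mu(S_J)<2\mu(S_I)\}.
\]
Arcs with $\mu(S_I)=0$ are omitted from sums involving $h_\mu$.

\begin{teo}\label{teo:main}
Let $\mu$ be a finite positive measure on $\D$, and take $p\in\,]0,\infty[$.
Then $T_\mu\in\Lin^p(\Dc)$ if and only if the areas of the plateaus of $\mu$
are $p$-summable. Moreover,
\begin{align}
\norm{T_\mu}_{\Lin^p(\Dc)}^p&\approx\sum_Pa_P^p&&\text{if }p>0,\label{eq:A}\\
\norm{T_\mu}_{\Lin^p(\Dc)}^p&\approx\sum_I\mu(S_I)^ph_\mu(I)^{p-1}&&\text{if }p>1/2,\label{eq:B}\\
\norm{T_\mu}_{\Lin^p(\Dc)}^p&\approx\sum_I\mu(S_I)^p\Big(\log\frac2{\abs I}\Big)^{p-1}&&\text{if }p\geq1.\label{eq:C}
\end{align}
\end{teo}

This is the case $\lambda=0$ missing from~\cite{Lue,PP}. For $p=1$ and $p=2$,
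formula~\eqref{eq:C} is the dyadic form of the elementary expressions for the
trace and the Hilbert--Schmidt norm. The ranges in~\eqref{eq:B}
and~\eqref{eq:C} are sharp (cf.\ Remark~\ref{oss:sharp}).

The proof rests on three lemmas.

\begin{lem}\label{lem:upper}
For $\lambda\geq0$ and $p>0$, we have
$\norm{T_\mu}_{\Lin^p(\Dc_\lambda)}^p\lesssim\sum_Pa_P^p$.
\end{lem}

\begin{proof}
Assume that the sum is finite. We have $T_\mu=Y^*Y$, where $Y$ is the inclusion
of $\Dc_\lambda$ in $L^2(\mu)$. Write $Y=Y'+Y''$, where $Y'f:=f(z_I)$ on $W_I$.

Apply Proposition~\ref{prop:up} with $\Pc$ the constants,
$\norm c_{S_I}^2=\abs I^\lambda\abs c^2$, and $q>\max(p,2)$. Integration
against $t^{p-1}\,\dd t$ gives
$\norm\Sigma_{\Lin^{2p}}^{2p}\lesssim\sum_Pa_P^p$. By telescoping,
$Y'f=\Sigma(c_I(f))_I$. So~\eqref{eq:restr} gives the same bound for $Y'$.

On $W_I$ we have $Y''f=\sum_{k\geq1}f_{I,k}(\varphi_I^{-1}/\rho)^k$ and
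$\abs{\varphi_I^{-1}/\rho}\leq\rho$. Put $\nu_I:=\abs I^{-\lambda}\mu(W_I)$.
By~\eqref{eq:Taylor}, $Y''$ factors boundedly through a direct sum, over $I$,
of operators whose $k$-th singular value is $\lesssim\nu_I^{1/2}\rho^k$. Hence
$\norm{Y''}_{\Lin^{2p}}^{2p}\lesssim\sum_I\nu_I^p$.

If $2^j<\mu(W_I)\leq2^{j+1}$, let $P$ be the plateau of width $2^j$ whose chain
contains $S_I$. Then $a_P\geq\nu_I/2$. Every box strictly inside $S_I$ has
measure $<\mu(S_I)-2^j$, so $P^-=S_I$. Thus $I\mapsto P$ is injective, and
$\sum_I\nu_I^p\leq2^p\sum_Pa_P^p$.
\end{proof}

For a dyadic length $\ell$, the sets $S_J$ with $\abs J=\ell$ and the sets
$W_J$ with $\abs J>\ell$ partition $\D$. We call them the
\emph{$\ell$-cells}. If $u$ lies in the $\ell$-cell indexed by $J$, then $S_J$
is the smallest box containing $u$ among those whose arcs have length
$\geq\ell$.

\begin{lem}\label{lem:Blaschke}
Take $\lambda=0$. Let $P$ be a plateau, and $\ell$ the length of the arc of
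$P^+$. Let $Z\subseteq\D$ be a finite set with at most one point in each
$\ell$-cell and with $\operatorname{dist}(Z,P^+)\geq\ell$. Then there is
$G\in\Dc$ which vanishes on $Z$ and satisfies
\[
\norm G_0^2\lesssim L_P,\qquad\abs G\gtrsim L_P\quad\text{on }P^- .
\]
\end{lem}

\begin{proof}
Take $z\in P^+$. If $u\in Z$ lies in the cell indexed by $J$, then
$1-\abs{uz}^2\leq4\abs J$ and
\[
\abs{1-\overline uz}\geq\max(\abs{u-z},1-\abs u)\gtrsim\abs J+\abs{u-z}.
\]
For $k\geq1$, only $O(k)$ cells with $\abs J=r$ lie within distance $kr$ of
$z$. Summing over the cells of each size, and then over $r=\ell,2\ell,\dots$,
we get
\begin{equation}\label{eq:key}
\sum_{u\in Z}\frac{1-\abs{uz}^2}{\abs{1-\overline uz}^2}\lesssim\frac1\ell\qquad(z\in P^+).
\end{equation}

Let $b_u(z):=(z-u)/(1-\overline uz)$, $B:=\prod_{u\in Z}b_u$ and $G:=BF_P$. For
$z\in P^+$ we have $\abs{1-\overline uz}\leq2\ell+\abs{u-z}$, so
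$\abs{b_u(z)}\geq1/3$. By~\eqref{eq:key},
\[
\sum_{u\in Z}(1-\abs{b_u(z)}^2)=(1-\abs z^2)\sum_{u\in Z}\frac{1-\abs u^2}{\abs{1-\overline uz}^2}\lesssim1 .
\]
Hence $\abs B\gtrsim1$ on $P^+$, and $\abs G\gtrsim L_P$ on $P^-$ by
Lemma~\ref{lem:atoms}.

Let $\Pi_u(\zeta):=(1-\abs u^2)/\abs{\zeta-u}^2$, let $\sigma$ be normalized
arc length, and put $\omega:=\sum_{u\in Z}\Pi_u\cdot\sigma$. Carleson's
formula~\cite{Car}, for the finite Blaschke product $B$, states that
\[
\int_\D\abs{G'}^2\,\dd A=\int_\D\abs{F_P'}^2\,\dd A+\int_\T\abs{F_P}^2\,\dd\omega .
\]
Now $\abs{e_I}^2=(1-\abs{z_I}^2)\Pi_{z_I}$ on $\T$, and
$\int\Pi_z\Pi_u\,\dd\sigma=(1-\abs{uz}^2)/\abs{1-\overline uz}^2$. For
$S_I\in\Gamma_P$, estimate~\eqref{eq:key} at $z=z_I$ therefore gives
$\norm{e_I}_{L^2(\omega)}^2\lesssim\abs I/\ell$. These arcs have distinct
lengths $\leq\ell$, so $\norm{F_P}_{L^2(\omega)}\lesssim1$. Since
$\abs{G(0)}\leq\abs{F_P(0)}$, we conclude that $\norm G_0^2\lesssim L_P$.
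\end{proof}

\begin{lem}\label{lem:det}
There is an absolute constant $C$ such that, if $T_\mu\in\Lin^1(\Dc)$, then
\[
m(t)\leq C\log\det(1+CT_\mu/t)\qquad(t>0).
\]
\end{lem}

\begin{proof}
Let $\Nc(S_I)$ consist of the boxes $S_J$ such that $J$ indexes an
$\abs I$-cell at distance $<\abs I$ from $S_I$. Such arcs have length $\abs I$
or $2\abs I$, so their number is bounded by an absolute constant. Apply
Proposition~\ref{prop:sel} to a finite set $\Fc$ of undominated plateaus with
areas in $]t,2t]$. List $\Gc$ as $P_1,\dots,P_M$, so that the lengths $\ell_i$
of the arcs of the tops do not increase, and write $E_i:=E_{P_i}$.

Pick arbitrary points $u_i\in E_i$. Suppose that $j<i$ and that $u_j$ lies in
the $\ell_i$-cell indexed by $J$. Then $S_J\subseteq P_j^+$, so $P_j$ claims
$S_J$. By (2) and (3) of Proposition~\ref{prop:sel}, the set
$Z=\{u_1,\dots,u_{i-1}\}$ thus satisfies the assumptions of
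Lemma~\ref{lem:Blaschke} for $P_i$. Let $G_i$ be the resulting function, and
$k_u$ the reproducing kernel of $\Dc$ at $u$. Then
\[
\operatorname{dist}\big(k_{u_i},\operatorname{span}\{k_{u_j}\colon j<i\}\big)^2
\geq\frac{\abs{G_i(u_i)}^2}{\norm{G_i}_0^2}\geq cL_{P_i}
\]
for an absolute constant $c>0$. The product of these squared distances is the
Gram determinant of $k_{u_1},\dots,k_{u_M}$. The sets $E_i$ are disjoint, so
Proposition~\ref{prop:Fred} gives, for every $x>0$,
\[
\det(1+xT_\mu)\geq x^M\prod_{i=1}^McL_{P_i}\mu(E_i)\geq(cxt/2)^M .
\]
Choose $x=2e/(ct)$, and recall that $\#\Fc\lesssim M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By Lemmas~\ref{lem:pr} and~\ref{lem:explicit}, it suffices to
prove~\eqref{eq:A}. One inequality is Lemma~\ref{lem:upper}. For the other,
assume that $T_\mu\in\Lin^p(\Dc)$, and put $f_P:=L_P^{-1/2}F_P$. By
Lemma~\ref{lem:atoms},
\[
a_P\leq L_P\,\mu(P^-)\lesssim\langle T_\mu f_P\vert f_P\rangle_0\lesssim\norm{T_\mu}.
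\]
In particular, the areas are bounded.

Suppose that $p\geq1$. The chains of the principal plateaus are disjoint, so
the corresponding $f_P$ are the images of an orthonormal family under the
bounded map of Lemma~\ref{lem:atoms}. Proposition~\ref{prop:diag} gives
$\sum_\pr a_P^p\lesssim\norm{T_\mu}_{\Lin^p}^p$, and Lemma~\ref{lem:pr}
concludes.

Suppose that $p<1$, and let $s_k$ be the eigenvalues of $T_\mu$. By
Lemmas~\ref{lem:dom} and~\ref{lem:det},
\begin{align*}
\sum_Pa_P^p=p\int_0^\infty n(t)t^{p-1}\,\dd t&\lesssim\int_0^\infty m(t)t^{p-1}\,\dd t\\
&\lesssim\sum_k\int_0^\infty\log(1+Cs_k/t)\,t^{p-1}\,\dd t\approx\sum_ks_k^p .\qedhere
\end{align*}
\end{proof}

\begin{oss}\label{oss:sharp}
If $p<1$, no weights $\omega_j\geq0$ satisfy
$\norm{T_\mu}_{\Lin^p}^p\approx\sum_j\omega_j\sum_{\abs I=2^{-j}}\mu(S_I)^p$
for all $\mu$. Indeed, a unit mass at one point $z_I$ with $\abs I=2^{-M}$
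would give $\sum_{j\leq M}\omega_j\lesssim M^p$. Unit masses at all such points
have $\sum_Pa_P^p\gtrsim2^M$, and would give
$\sum_{j\leq M}2^{-(M-j)(1-p)}\omega_j\gtrsim1$. Summing this over $M$ yields
$\sum_{j\leq M}\omega_j\gtrsim M$, a contradiction.

Next, put unit masses at the points $z_I$ of $2^M$ nested arcs of lengths
$1,\frac12,\frac14,\dots$. Then $\sum_\pr a_P^p\approx4^{Mp}$, whereas for
$0\leq k<M$ there are $2^{M-k}-1$ plateaus of width $2^k$ and area $4^k$.
Letting $M\to\infty$, we see that~\eqref{eq:B} fails for $p\leq1/2$.
\end{oss}

\begin{prop}\label{prop:weighted}
If $\lambda>0$ and $p\in[1,\infty[$, then
\[
\norm{T_\mu}_{\Lin^p(\Dc_\lambda)}^p\approx\sum_I\big(\abs I^{-\lambda}\mu(S_I)\big)^p .
\]
\end{prop}

The sum is a dyadic analogue of the integral condition of~\cite{PP}; the point
is that $p$ may be arbitrarily large. The case $p<1$ is covered
by~\eqref{eq:Lue}.

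\begin{proof}
The lower bound follows from Lemma~\ref{lem:atoms} and
Proposition~\ref{prop:diag}. The weights grow geometrically along a chain, so
$L_P\lesssim w(P^-)$. The plateaus with bottom $S_I$ have distinct dyadic
widths, all smaller than $\mu(S_I)$. Hence
$\sum_{P^-=S_I}a_P^p\lesssim(\abs I^{-\lambda}\mu(S_I))^p$, and
Lemma~\ref{lem:upper} gives the upper bound.
\end{proof}

\section{Ces\`aro-type Operators}\label{sec:5}

We now transfer these results to $\Cc_g$, and from there to Hankel forms. Since
$\Cc_g1=g-g(0)$, only symbols $g\in\Dc_\lambda$ need be considered. Put
$\dd\mu_g:=\abs{g'}^2(1-\abs z^2)^\lambda\,\dd A$.

\begin{teo}\label{teo:Ces}
Take $g\in\Dc$ and $p\in\,]1,\infty[$. Then $\Cc_g\in\Lin^p(\Dc)$ if and only
if
\begin{equation}\label{eq:Ces}
\sum_I\Big(\int_{S_I}\abs{g'}^2\,\dd A\Big)^{p/2}h_{\mu_g}(I)^{p/2-1}<\infty .
\end{equation}
For $p\geq2$, one may replace $h_{\mu_g}(I)$ by $\log(2/\abs I)$.

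If $\lambda>0$, $g\in\Dc_\lambda$ and $p\in[2,\infty[$, then
$\Cc_g\in\Lin^p(\Dc_\lambda)$ if and only if
$\sum_I(\abs I^{-\lambda}\mu_g(S_I))^{p/2}<\infty$.
\end{teo}

For $p\leq1$ only constant symbols occur, and the case $\lambda>0$, $1<p<2$ is
known (cf.~\cite{PP} for both facts). The description is therefore complete for
all $\lambda\geq0$ and all $p$.

\begin{proof}
Since $\norm{\Cc_gf}_\lambda^2=\int\abs f^2\,\dd\mu_g$, we have
$\Cc_g^*\Cc_g=T_{\mu_g}$. Apply Theorem~\ref{teo:main} and
Proposition~\ref{prop:weighted} with exponent $p/2$.
\end{proof}

For $g=\sum_kg_kz^k\in\Dc$, consider the Hankel form
$H_g(f_1,f_2):=\langle f_1f_2\vert g\rangle_0$ on polynomials. We say that a
bilinear form belongs to $\Lin^p$ if its matrix in the orthonormal basis
$\{1\}\cup\{z^k/\sqrt k\colon k\geq1\}$ does.

\begin{cor}\label{cor:Han}
For $p\in\,]1,\infty[$, the form $H_g$ belongs to $\Lin^p$ if and only
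if~\eqref{eq:Ces} holds.
\end{cor}

Bounded and compact forms $H_g$ were characterized in~\cite{ARSW}, where it is
noted that the known Schatten class criteria for weighted Hankel matrices stop
short of this case. Comparisons like the one between $K_g$ and $\Cc_g$ below
appear in~\cite{Wu,PP}.

\begin{proof}
We show that $H_g\in\Lin^p$ if and only if $\Cc_g\in\Lin^p$. Put
$K_g(f_1,f_2):=\int_\D f_1f_2'\overline{g'}\,\dd A$. Up to a form of rank one,
$H_g$ is the sum of $K_g$ and its transpose. If $\Cc_g\in\Lin^p$, then
$f\mapsto f\overline{g'}\in L^2(\dd A)$ is in $\Lin^p$, and hence so are $K_g$
and $H_g$.

Conversely, let $H_g\in\Lin^p$. Its entries for $i,j\geq1$ are
$(i+j)\overline{g_{i+j}}/\sqrt{ij}$, and those of $K_g$ are obtained on
multiplying by $j/(i+j)$. By Proposition~\ref{prop:Schur}, both $K_g$ and the
Hankel matrix $(\overline{g_{i+j}})$ are in $\Lin^p$. By Peller's
theorem~\cite[Chapter 6]{Pel}, the latter means that
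$\int_\D\abs{g'}^p(1-\abs z^2)^{p-2}\,\dd A<\infty$. The sub-mean value
inequality then shows that $\abs{g'}^2(1-\abs z^2)^2\,\dd A$
satisfies~\eqref{eq:Lue} with $\lambda=2$ and exponent $p/2$. So
$f\mapsto(1-\abs z^2)f'g'$ is in $\Lin^p$ as a map from $\Dc$ to $L^2(\dd A)$.

Let $\mathbf P$ be the Bergman projection. Its kernel is the closure of
$\{\partial\phi\colon\phi\in C_c^\infty(\D)\}$. Integration by parts and
Hardy's inequality thus give
$\norm{u-\mathbf Pu}_{L^2}\lesssim\norm{(1-\abs z^2)\overline\partial u}_{L^2}$
for smooth $u\in L^2(\dd A)$. Taking $u=\overline fg'$, with $f$ a polynomial,
we find
\[
\norm{\Cc_gf}_0=\norm{\overline fg'}_{L^2}\lesssim
\sup_{\norm{f_2}_0\leq1}\abs{K_g(f,f_2)}+\norm{(1-\abs z^2)f'g'}_{L^2}.
\]
Both terms are norms of $\Lin^p$ operators applied to $f$, so
$\Cc_g\in\Lin^p$.
\end{proof}

\section{Schr\"odinger Operators}\label{sec:6}

Here we apply Section~\ref{sec:2} to the Dirichlet integral on the plane. Take
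$V\in L^1(\R^2)$, $V\geq0$. The number $N_-(\alpha V)$ of bound states of
$-\Delta-\alpha V$ is the supremum of the dimensions of the subspaces of
$C_c^\infty(\R^2)$ on which
\[
\int\abs{\nabla u}^2<\alpha\int V\abs u^2\qquad(u\neq0).
\]
By mollification, we may use instead the space $\mathrm{Lip}_c$ of compactly
supported Lipschitz functions. Integrability of $V$ is no restriction, since it
is necessary for $N_-(\alpha V)$ to be finite~\cite{GNY}.

Put $\iota(x):=x/\abs x^2$. Let $\kappa(x):=x$ for $\abs x\leq1$, and
$\kappa(x):=\iota(x)$ otherwise. Let $\mu$ be the image of $V\,\dd x$ under
$\kappa$, an absolutely continuous measure on the unit disc. As boxes we take
the half-open dyadic subsquares of $X:=[-2,2[^2$, with $w\equiv1$. Thus
$n_\pr(t)$ counts, over all $j\in\mathbb Z$, the maximal chains of squares with
mass in $]2^j,2^{j+1}]$ which have more than $2^{-j}t$ members.

\begin{teo}\label{teo:Sch}
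Take $p\in[1,\infty[$. Then $N_-(\alpha V)=O(\alpha^p)$ as $\alpha\to\infty$ if
and only if
\[
K:=\sup_{t>0}t^p\,n_\pr(t)<\infty .
\]
In this case, $N_-(\alpha V)\leq2+C_pK\alpha^p$ for every $\alpha>0$.
\end{teo}

The semiclassical case is $p=1$. There, a necessary and sufficient condition
for radial $V$ was found in~\cite{LS1}. For general $V$, sufficient conditions
involving local Orlicz or Lebesgue norms were given in~\cite{Sol,LS2,Sha,GN};
we know of no earlier characterization. The theorem concerns the order of
growth, and we do not address the Weyl asymptotic formula.

\begin{proof}
Let $Y$ be the natural map from $\mathrm{Lip}_c$, with the norm of $H^1(\R^2)$,
into $L^2(\mu)$.

\textsc{Step I.} We first prove that
\begin{equation}\label{eq:fold}
N(2/\alpha,Y)\leq N_-(\alpha V)\leq2+2N(c/\alpha,Y)
\end{equation}
for an absolute constant $c>0$. If $v\in\mathrm{Lip}_c$, then $u:=v\circ\kappa$
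is bounded and Lipschitz, and $\int V\abs u^2=\norm{Yv}^2$. By conformal
invariance, $\int\abs{\nabla u}^2\leq2\norm v_{H^1}^2$. Multiply $u$ by
logarithmic cut-offs, which increase to $1$ and whose Dirichlet integrals tend
to $0$. On a finite-dimensional space both quadratic forms converge, whence the
first inequality.

For the second, fix $\psi\in C_c^\infty(\R^2)$ equal to $1$ on the closed unit
disc. Associate with $u\in\mathrm{Lip}_c$ the functions
$v_0:=\psi\,(u\circ\kappa)$ and $v_1:=\psi\,(u\circ\iota\circ\kappa)$. Then
$\int V\abs u^2\leq\norm{Yv_0}^2+\norm{Yv_1}^2$. If $u$ and $u\circ\iota$ have
mean zero on the unit disc, Poincar\'e's inequality gives
$\norm{v_0}_{H^1}^2+\norm{v_1}_{H^1}^2\lesssim\int\abs{\nabla u}^2$. Hence
$N_-(\alpha V)-2\leq N(c/\alpha,Y\oplus Y)=2N(c/\alpha,Y)$.

\textsc{Step II.} Assume that $K<\infty$, and fix $q>\max(p,2)$.
Lemma~\ref{lem:pr} gives $n(t)\lesssim Kt^{-p}$, and therefore
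$\sum_P\min(1,a_P/t)^q\lesssim Kt^{-p}$. Apply Proposition~\ref{prop:up} with
$\Pc$ the affine functions and $\norm c_Q^2:=C\abs Q^{-1}\int_Q\abs c^2$, for a
large absolute constant $C$. We get $N(t,\Sigma)\lesssim Kt^{-p}$.

Let $\pi_Qu$ be the best affine approximation of $u\in\mathrm{Lip}_c$ in
$L^2(Q)$. Put $c_X:=\pi_Xu$ and $c_Q:=\pi_Qu-\pi_{\hat Q}u$, where $\hat Q$ is
the parent of $Q$. The series $\sum_Qc_Q\chi_Q$, summed by generations,
converges uniformly to $u$ on $X$. Split $u$ at frequency $1/r$, and use the
second order Poincar\'e inequality on the low frequencies. This gives
\[
\sum_{Q\text{ of side }r}\int_Q\abs{u-\pi_Qu}^2\lesssim
\int\min(1,r^4\abs\xi^4)\abs{\hat u(\xi)}^2\,\dd\xi .
\]
Multiplying by $r^{-2}$ and summing over dyadic $r$, we obtain
$\sum_Q\norm{c_Q}_Q^2\lesssim\norm u_{H^1}^2$, a case of Dorronsoro's
estimate~\cite{Dor}. So $Y$ factors boundedly through $\Sigma$, and
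$N(t,Y)\lesssim Kt^{-p}$. Now use~\eqref{eq:fold}.

\textsc{Step III.} Assume that $N_-(\alpha V)=O(\alpha^p)$. By~\eqref{eq:fold},
$N(t,Y)=O(t^{-p})$ as $t\to0$. We claim that $Y$ is bounded. Otherwise there
are $u_k\to0$ in $H^1$ with $\norm{Yu_k}=1$. A subsequence tends to $0$ almost
everywhere, hence weakly in $L^2(\mu)$. It then contains arbitrarily large
families which are almost orthonormal in $L^2(\mu)$ and arbitrarily small in
$H^1$. This forces $N(t,Y)=\infty$, a contradiction. So $Y$ extends to a
compact operator, and the eigenvalues of $Y^*Y$ satisfy $s_k\leq K'k^{-1/p}$
for some $K'$.

Let $\eta_Q$ be a smooth bump, obtained from a fixed one by translation and
dilation, equal to $1$ on $Q$ and supported in the concentric square of double
side. For $R\subseteq Q$, the product
$\abs{\langle\eta_Q\vert\eta_R\rangle_{H^1}}$ is at most a constant times the
ratio of the sides of $R$ and $Q$. Hence
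\[
u_P:=L_P^{-1}\sum_{Q\in\Gamma_P}\eta_Q
\]
equals $1$ on $P^-$ and satisfies $\norm{u_P}_{H^1}^2\lesssim1/L_P$. In
particular $a_P\lesssim\norm Y^2$, so the areas are bounded.

Let $\Nc(Q)$ consist of the at most nine boxes of the same size as $Q$ whose
closures meet $\overline Q$. Apply Proposition~\ref{prop:sel} to a non-empty
finite set $\Fc$ of undominated plateaus with areas in $]t,2t]$. List $\Gc$ as
$P_1,\dots,P_M$, by non-increasing size of the tops. If $j<i$, then $u_{P_i}$
vanishes on $E_{P_j}$, for otherwise $P_j$ would claim a box of $\Nc(P_i^+)$.
The matrix $(\langle Yu_{P_i}\vert\chi_{E_{P_j}}\rangle)$ is thus triangular,
with diagonal entries $\mu(E_{P_i})$. By Proposition~\ref{prop:diag},
\[
K'^M(M!)^{-1/p}\geq\prod_{k=1}^Ms_k\geq\prod_{i=1}^M\frac{\mu(E_{P_i})}{\norm{u_{P_i}}_{H^1}^2}\geq(ct)^M .
\]
Since $M!\geq(M/e)^M$, we get $\#\Fc\lesssim M\lesssim(K'/t)^p$. So
$m(t)\lesssim(K'/t)^p$, and Lemma~\ref{lem:dom} gives
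$n_\pr(t)\leq n(t)\lesssim(K'/t)^p$.
\end{proof}

\section{Schatten Classes}\label{sec:7}

We collect here the standard operator theory used above. A compact operator $Y$
between Hilbert spaces belongs to $\Lin^p$ if
$\norm Y_{\Lin^p}^p:=\operatorname{Tr}(Y^*Y)^{p/2}$ is finite; for other
operators this quantity is $\infty$. If $Y$ is a linear map from an inner
product space into a Hilbert space, $N(t,Y)$ denotes the supremum of the
dimensions of the subspaces on which $\norm{Yv}^2>t\norm v^2$ for $v\neq0$.

\begin{prop}\label{prop:N}
The following hold:
\begin{enumerate}
\item $N(4t,Y+Y')\leq N(t,Y)+N(t,Y')$;
\item if $\norm{Yv}^2\leq t\norm v^2$ on a subspace of codimension $k$, then
$N(t,Y)\leq k$;
\item $Y$ is bounded if and only if $N(t,Y)=0$ for some $t$. If in addition
$N(t,Y)<\infty$ for all $t>0$, then $Y$ extends to a compact operator, $N(t,Y)$
is the number of eigenvalues of $Y^*Y$ exceeding $t$, and
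$\norm{Y^*Y}_{\Lin^p}^p=p\int_0^\infty N(t,Y)t^{p-1}\,\dd t$.
\end{enumerate}
\end{prop}

These are consequences of the min-max principle (cf.~\cite[Chapter II]{GK1}).

\begin{prop}\label{prop:diag}
Let $Y$ be compact, and let $s_1\geq s_2\geq\cdots$ be the eigenvalues of
$Y^*Y$.
\begin{enumerate}
\item If $p\geq1$, $B$ is bounded and $(x_j)$ is orthonormal, then
$\sum_j\norm{YBx_j}^{2p}\leq\norm B^{2p}\sum_ks_k^p$.
\item For all vectors $u_1,\dots,u_M$ and $v_1,\dots,v_M$,
\[
\abs{\det(\langle Yu_i\vert v_j\rangle)}^2\leq\prod_{k=1}^Ms_k\norm{u_k}^2\norm{v_k}^2 .
\]
\end{enumerate}
\end{prop}

For (1), apply Jensen's inequality to the spectral measures of $B^*Y^*YB$. For
(2), combine Hadamard's inequality with the fact that the $M$-th exterior power
of $Y$ has norm $(s_1\cdots s_M)^{1/2}$.

\begin{prop}\label{prop:Fred}
If $T_\mu\in\Lin^1(\Dc)$, $x>0$, and $E_1,\dots,E_M\subseteq\D$ are disjoint
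Borel sets, then
\[
\det(1+xT_\mu)\geq x^M\int_{E_1\times\dots\times E_M}\det\big(k_{u_j}(u_i)\big)\,\dd\mu(u_1)\cdots\dd\mu(u_M).
\]
\end{prop}

To see this, expand the reproducing kernel in an orthonormal basis of
eigenvectors of $T_\mu$; these are also orthogonal in $L^2(\mu)$. By the
Cauchy--Binet formula, the integral over $\D^M$ equals
$M!\sum_{k_1<\dots<k_M}s_{k_1}\cdots s_{k_M}$, that is, $M!$ times the
coefficient of $x^M$ in $\det(1+xT_\mu)$. The integrand is non-negative and
symmetric, and the $M!$ permuted copies of $E_1\times\dots\times E_M$ are
disjoint.

\begin{prop}\label{prop:Schur}
For $p\in\,]1,\infty[$, entrywise multiplication by $(j/(i+j))_{i,j\geq1}$ or
by $(\sqrt{ij}/(i+j))_{i,j\geq1}$ is bounded on $\Lin^p(\ell^2)$.
\end{prop}

The second matrix is positive semi-definite with bounded diagonal. The first
equals $\int_0^\infty\chi_{\{j>\tau i\}}(1+\tau)^{-2}\,\dd\tau$, an average of
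triangular truncations. These are uniformly bounded on $\Lin^p$ by Matsaev's
theorem (cf.~\cite[Chapter III]{GK2}).

\begin{thebibliography}{99}

\bibitem{AS} A. Aleman, A. G. Siskakis, Integration operators on Bergman
spaces, \emph{Indiana Univ. Math. J.} 46 (1997), 337--356.

\bibitem{ARS} N. Arcozzi, R. Rochberg, E. Sawyer, Carleson measures for
analytic Besov spaces, \emph{Rev. Mat. Iberoam.} 18 (2002), 443--510.

\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer, B. D. Wick, Bilinear forms
on the Dirichlet space, \emph{Anal. PDE} 3 (2010), 21--47.

\bibitem{BL} M. Sh. Birman, A. Laptev, The negative discrete spectrum of a
two-dimensional Schr\"odinger operator, \emph{Comm. Pure Appl. Math.} 49
(1996), 967--997.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Piecewise polynomial approximations
of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.

\bibitem{CP} M. Calzi, M. M. Peloso, Toeplitz and Ces\`aro-type operators on
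homogeneous Siegel domains, arXiv preprint, 2021.

\bibitem{Car} L. Carleson, A representation formula for the Dirichlet integral,
\emph{Math. Z.} 73 (1960), 190--196.

\bibitem{Dor} J. R. Dorronsoro, A characterization of potential spaces,
\emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem{EEH} D. E. Edmunds, W. D. Evans, D. J. Harris, Two-sided estimates of
the approximation numbers of certain Volterra integral operators, \emph{Studia
Math.} 124 (1997), 59--80.

\bibitem{EHL} W. D. Evans, D. J. Harris, J. Lang, The approximation numbers of
Hardy-type operators on trees, \emph{Proc. London Math. Soc.} 83 (2001),
390--418.

\bibitem{GK1} I. C. Gohberg, M. G. Krein, \emph{Introduction to the Theory of
Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{GK2} I. C. Gohberg, M. G. Krein, \emph{Theory and Applications of
Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

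\bibitem{GN} A. Grigor'yan, N. Nadirashvili, Negative eigenvalues of
two-dimensional Schr\"odinger operators, \emph{Arch. Ration. Mech. Anal.} 217
(2015), 975--1028.

\bibitem{GNY} A. Grigor'yan, Yu. Netrusov, S.-T. Yau, Eigenvalues of elliptic
operators and geometric applications, \emph{Surv. Differ. Geom.} 9 (2004),
147--217.

\bibitem{LS1} A. Laptev, M. Solomyak, On the negative spectrum of the
two-dimensional Schr\"odinger operator with radial potential, \emph{Comm. Math.
Phys.} 314 (2012), 229--241.

\bibitem{LS2} A. Laptev, M. Solomyak, On spectral estimates for two-dimensional
Schr\"odinger operators, \emph{J. Spectr. Theory} 3 (2013), 505--515.

\bibitem{Lue} D. H. Luecking, Trace ideal criteria for Toeplitz operators,
\emph{J. Funct. Anal.} 73 (1987), 345--368.

\bibitem{NS} K. Naimark, M. Solomyak, Eigenvalue estimates for the weighted
Laplacian on metric trees, \emph{Proc. London Math. Soc.} 80 (2000), 690--724.

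\bibitem{PP} J. Pau, J. \'A. Pel\'aez, Schatten classes of integration
operators on Dirichlet spaces, \emph{J. Anal. Math.} 120 (2013), 255--289.

\bibitem{Pel} V. V. Peller, \emph{Hankel Operators and Their Applications},
Springer, 2003.

\bibitem{Sha} E. Shargorodsky, On negative eigenvalues of two-dimensional
Schr\"odinger operators, \emph{Proc. London Math. Soc.} 108 (2014), 441--483.

\bibitem{Sol} M. Solomyak, Piecewise-polynomial approximation of functions from
$H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the
Schr\"odinger operator, \emph{Israel J. Math.} 86 (1994), 253--275.

\bibitem{Ste} D. A. Stegenga, Multipliers of the Dirichlet space,
\emph{Illinois J. Math.} 24 (1980), 113--139.

\bibitem{Wu} Z. Wu, Hankel and Toeplitz operators on Dirichlet spaces,
\emph{Integral Equations Operator Theory} 15 (1992), 503--525.

\end{thebibliography}
\end{document}
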